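\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Automatic sequences along irreducible polynomials]{A prime number theorem for automatic sequences over $\Fq[t]$}
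\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite field and every finite automaton, we count the monic irreducible polynomials of degree $n$ whose string of coefficients is accepted by the automaton. The error term saves a power, and the only bias comes from coprimality to one fixed polynomial. More generally, we estimate the correlation of the M\"obius and von Mangoldt functions with any product of three bounded functions of the low, middle and high coefficients. As a special case, the Rudin--Shapiro function is equidistributed along irreducible polynomials in characteristic two, which answers a question of M\'erai.
\end{abstract}

\maketitle

\section{Introduction}

A finite automaton which reads the digits of an integer can test divisibility by a fixed modulus, and one expects this to be essentially all that it can detect about primality. Mauduit and Rivat confirmed this for the sum of digits \cite{MR10} and for the Rudin--Shapiro sequence \cite{MR15}. M\"ullner \cite{Mul} then showed that all automatic sequences are orthogonal to the M\"obius function, and obtained a prime number theorem for a large class of them. Logarithmic densities along the primes were found for arbitrary automatic sequences by Adamczewski, Drmota and M\"ullner \cite{ADM}.

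The same problem arises in $\Fq[t]$, where the field is fixed and the digits of $F=\sum_i F_it^i$ are its coefficients. Let $\cM_n$ be the set of monic polynomials of degree $n$, and $\cP_n\subseteq\cM_n$ the set of irreducible ones. A function $f\colon\Fq[t]\to\CC$ is \emph{automatic} if a finite automaton computes $f(F)$ from the word $F_0F_1\cdots F_{\deg F}$. The problem is to find the average of such a function over $\cP_n$.

So far this has been done for particular families. Linear phases in the coefficients go back to Hayes \cite{Hay66}, and Car and Mauduit \cite{CM} treated completely $Q$-additive functions, such as the number of non-zero coefficients. M\'erai \cite{Mer} proved that for odd $q$ the Rudin--Shapiro function
\begin{equation}\label{eq:RS}
 \operatorname{RS}(F)=\sum_{i=1}^{n-1}F_iF_{i-1}\qquad(F\in\cM_n)
\end{equation}
is equidistributed on $\cP_n$, and left even $q$ as an open problem. Cheng \cite{Che} extended this to quadratic forms of fixed bandwidth, again for odd $q$. Both proofs estimate ranks of quadratic forms, which have no counterpart for a general automaton.

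For the M\"obius function, Bienvenu and L\^e \cite{BL} handled linear phases and, for odd $q$, quadratic ones. Meilin \cite{Mei} handled polynomial phases under a condition on the characteristic. Much more is known about $\mu$ when $q$ is a sufficiently large power of an odd prime, by the work of Sawin and Shusterman \cite{SS}.

Our main result solves the problem for all automata and all finite fields.

\begin{alphatheorem}\label{thm:A}
Let $f\colon\Fq[t]\to\CC$ be automatic. There exist an integer $T\geq1$ and a constant $c>0$ such that, with $W=t^{T+1}-t$, for all $n>T$ we have
\[
 \EE_{P\in\cP_n}f(P)=\EE_{\substack{F\in\cM_n\\ (F,W)=1}}f(F)+O_f(q^{-cn}).
\]
Moreover, $\EE_{F\in\cM_n}\mu(F)f(F)=O_f(q^{-n/250})$.
\end{alphatheorem}

If the automaton has state set $S$, one can take $T=(4|S|^2)!$. The polynomial $W$ has to depend on $f$, because the multiples of any fixed polynomial form an automatic set. The averages need not converge, since an automaton can compute $n$ modulo a fixed integer. The next statement shows that nothing worse happens.

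\begin{corollary}\label{cor:density}
For each regular language $\mathcal L$ over $\Fq$ there exist a periodic sequence of rational numbers $(d_n)$ and a constant $c>0$ such that
\[
 \#\{P\in\cP_n : P_0P_1\cdots P_n\in\mathcal L\}=\bigl(d_n+O_{\mathcal L}(q^{-cn})\bigr)\frac{q^n}{n}.
\]
\end{corollary}

The arithmetic part of the proof uses only the fact that an automaton carries little information across two particular positions of its input. We call a function \emph{$1$-bounded} if its absolute value is at most $1$.

\begin{definition}\label{def:block}
Put $k=\lfloor 3n/10\rfloor$ and $l=\lfloor 8n/15\rfloor$. A \emph{three-block function} on $\cM_n$ is a function of the form
\[
 f(F)=u(F_0,\dots,F_{k-1})\,g(F_k,\dots,F_{l-1})\,v(F_l,\dots,F_{n-1}),
\]
where $u,g,v$ are arbitrary $1$-bounded functions. We refer to $g$ as the \emph{middle factor}.
\end{definition}

\begin{example}\label{ex:block}
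Consider a machine with $K$ states which reads $F_0,\dots,F_{n-1}$ in this order and outputs a $1$-bounded function of its final state. We allow the transitions to depend on the position, so this is an ordered read-once branching program of width $K$. Summing over the states at the times $k$ and $l$ writes its output as a sum of $K^2$ three-block functions. This applies in particular to $1$-bounded automatic functions.
\end{example}

We compare the von Mangoldt function $\Lambda$ with the analogue of Heath-Brown's approximant \cite{HB},
\[
 \Lambda_R(F)=\sum_{\deg D\leq R}\frac{\mu(D)}{\varphi(D)}c_D(F).
\]
Here $D$ runs over monic polynomials and $c_D$ is the Ramanujan sum (see Section~\ref{sec:arith}).

\begin{alphatheorem}\label{thm:B}
For each three-block function $f$ on $\cM_n$ and each integer $R$ with $0\leq R\leq n/10$ we have
\begin{align*}
 \EE_{F\in\cM_n}\mu(F)f(F)&\ll q^{-n/250},\\
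 \EE_{F\in\cM_n}\bigl(\Lambda(F)-\Lambda_R(F)\bigr)f(F)&\ll q^{-n/250}+(R+1)q^{-R}.
\end{align*}
The implied constants depend only on $q$.
\end{alphatheorem}

For instance, $\mu$ has exponentially small correlation with the programs of Example~\ref{ex:block} even when their width is $q^{n/600}$. Theorem~\ref{thm:B} also applies to block-additive functions with real weights, which need not be automatic. Fix a non-trivial additive character $\psi$ of $\Fq$.

\begin{corollary}\label{cor:additive}
Let $\omega\colon\Fq^d\to\mathbb R$ satisfy $\omega(0,\dots,0)=0$, and put
\[
 f(F)=\exp\Bigl(2\pi \mathrm{i}\sum_{j\in\mathbb Z}\omega(F_j,\dots,F_{j+d-1})\Bigr).
\]
Then either there is $\lambda\in\Fq$ with $f(F)=\psi(\lambda F(1))$ for all $F\in\Fq[t]$, or there is $c>0$ with $\EE_{P\in\cP_n}f(P)=O_\omega(q^{-cn})$.
\end{corollary}

In the same way we settle the case left open by M\'erai.

\begin{corollary}\label{cor:RS}
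For every prime power $q$ and every $\lambda\in\Fq$ we have
\[
 \#\{P\in\cP_n:\operatorname{RS}(P)=\lambda\}=\frac{q^{n-1}}{n}+O\bigl(q^{249n/250}\bigr).
\]
\end{corollary}

\begin{remark}
We have not optimised the exponent. For the quadratic forms in odd characteristic considered in \cite{Mer,Che}, those papers give smaller error terms.
\end{remark}

We prove Theorem~\ref{thm:B} first for two kinds of middle factor. If $g$ is a linear phase, we follow Hayes \cite{Hay66} and use the Riemann hypothesis for function fields (Section~\ref{sec:str}). If all Fourier coefficients of $g$ are small, we use Vaughan's identity and remove $u$ and $v$ by differencing twice, as Mauduit and Rivat \cite{MR15} remove the low and high digits (Section~\ref{sec:uni}). A duality argument combines the two cases (Section~\ref{sec:gen}).

To deduce Theorem~\ref{thm:A}, we locate the large Fourier coefficients of an automatic function (Section~\ref{sec:main}). Over the integers, Byszewski, Konieczny and M\"ullner \cite{BKM} split each automatic sequence into a structured part and a part which is Gowers uniform of all orders. Over $\Fq[t]$ there are no carries, and $\psi\circ\operatorname{RS}$ is a quadratic phase. It is therefore important that our argument needs uniformity only in the sense of Fourier coefficients.

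\subsection*{Notation}
We write $\EE$ for the average over a finite set. The space of polynomials of degree less than $m$ is denoted by $G_m$ and identified with $\Fq^m$. We put $|F|=q^{\deg F}$, and $F_i=0$ for $i<0$ and for $i>\deg F$. Divisors are always monic.

Implied constants may depend on $q$. We write $X\lesssim Y$ if $X\ll_\varepsilon q^{\varepsilon n}Y$ for every $\varepsilon>0$. Throughout, $n$ is sufficiently large, $k$ and $l$ are as in Definition~\ref{def:block}, and
\[
 w=l-k=\frac{7n}{30}+O(1),\qquad \rho=\lfloor n/10\rfloor,\qquad \sigma=\lfloor n/30\rfloor.
\]
Thus $2\rho\leq w\leq k$. The linear map $\pi\colon\Fq[t]\to G_w$ given by $\pi(F)=\sum_{0\le j<w}F_{k+j}t^j$ extracts the middle block, and we abbreviate a three-block function to $f(F)=u(F)g(\pi(F))v(F)$. The symbol $\Delta$ stands for either of the functions $\mu$ and $\Lambda-\Lambda_\rho$.

\section{Preliminaries}

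\subsection{Automata}
An automaton over $\Fq$ consists of a finite set of states $S$, an initial state $s_0$, a transition map $\delta\colon S\times\Fq\to S$, extended to words letter by letter, and an output map $\tau\colon S\to\CC$. It computes the function $F\mapsto\tau(\delta(s_0,F_0F_1\cdots F_{\deg F}))$. Reading in the opposite direction gives the same class of functions; see \cite{AS}.

For $a\in\Fq$, let $\sT_a$ be the $S\times S$ matrix whose $(s,s')$ entry is $1$ if $\delta(s,a)=s'$ and $0$ otherwise. These matrices are stochastic. By Perron--Frobenius theory, for every stochastic matrix $\sU$ there are an integer $b\geq1$, a number $0<\kappa<1$ and matrices $\mathsf L_0,\dots,\mathsf L_{b-1}$ such that
\begin{equation}\label{eq:markov}
 \sU^i=\mathsf L_{i\bmod b}+O_{\sU}(\kappa^i).
\end{equation}
The matrix $\mathsf L_0$ is the projection onto the kernel of $\sU^b-\mathsf I$ along its image, and $\mathsf L_j=\mathsf L_0\sU^j$. Hence all $\mathsf L_j$ are rational if $\sU$ is.

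\subsection{Fourier analysis}
For $x,\xi\in G_m$ put $\xi\cdot x=\sum_i\xi_ix_i$. For $g\colon G_m\to\CC$ put $\widehat g(\xi)=\EE_x g(x)\psi(\xi\cdot x)$. Inner products on $G_m$ are taken with respect to the uniform probability measure, so that $\norm{g}_2^2=\sum_\xi|\widehat g(\xi)|^2$. For a subspace $Z\subseteq G_m$, the operator $\Pi_Zg(x)=\EE_{z\in Z}g(x+z)$ is the orthogonal projection onto the functions with Fourier transform supported on $Z^\perp$.

We need two standard inequalities.

\begin{lemma}\label{lem:box}
Let $H_1,H_2$ be subgroups of a finite abelian group $G$, and let $X$ be a coset of $G$ in a larger abelian group. Let $b_1,b_2,\Phi\colon X\to\CC$, where $b_i$ is $1$-bounded and invariant under $H_i$. Then
\[
 \Bigl|\EE_{x\in X}b_1(x)b_2(x)\Phi(x)\Bigr|^4\leq
 \EE_{\substack{x\in X\\ r\in H_1,\ s\in H_2}}\Phi(x)\overline{\Phi(x+r)}\,\overline{\Phi(x+s)}\Phi(x+r+s).
\]
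\end{lemma}
\begin{proof}
Average over the cosets of $H_1$ and apply the Cauchy--Schwarz inequality. This bounds $|\EE b_1b_2\Phi|^2$ by $\EE_{x,r}b_2(x)\overline{b_2(x+r)}\Phi(x)\overline{\Phi(x+r)}$. For each $r$ the function $b_2(x)\overline{b_2(x+r)}$ is invariant under $H_2$, so the same step applied to $H_2$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $g\colon G_w\to\CC$ be $1$-bounded with $\norm{\widehat g}_\infty\leq\eta$, and put $g_y(x)=g(x)\overline{g(x+y)}$. If $Z\subseteq G_w$ is a subspace of codimension at most $\sigma$, then
\[
 \EE_{y\in G_w}\norm{\Pi_Zg_y}_2^2\leq q^{\sigma}\eta^2.
\]
\end{lemma}
\begin{proof}
We have $\widehat{g_y}(\zeta)=\sum_\xi\widehat g(\xi+\zeta)\overline{\widehat g(\xi)}\psi(\xi\cdot y)$. Hence
\[
 \EE_y|\widehat{g_y}(\zeta)|^2=\sum_\xi|\widehat g(\xi+\zeta)|^2|\widehat g(\xi)|^2\leq\eta^2.
\]
Now sum over $\zeta\in Z^\perp$.
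\end{proof}

\subsection{Arithmetic of polynomials}\label{sec:arith}
A non-zero polynomial of degree at most $n$ has $\lesssim1$ divisors, and $\varphi(D)\gg|D|/(1+\deg D)$. We have $\sum_{F\in\cM_n}\Lambda(F)=q^n$, and proper prime powers contribute $O(q^{n/2})$ to this sum. Thus for $1$-bounded $f$,
\begin{equation}\label{eq:weights}
 \EE_{P\in\cP_n}f(P)=\EE_{F\in\cM_n}\Lambda(F)f(F)+O(q^{-n/2}).
\end{equation}

For a rational function $\theta$ and $i\geq0$, the \emph{digit} $\theta_i$ is the coefficient of $t^{-i-1}$ in the expansion of $\theta$ at infinity. Put $e(\theta)=\psi(\theta_0)$, so that $e(\theta F)=\psi(\sum_i\theta_iF_i)$. If $\theta$ is not a polynomial and its denominator has degree at most $d$, then its fractional part has degree at least $-d$. Therefore
\begin{equation}\label{eq:digits}
 (\theta_0,\dots,\theta_{d-1})\neq(0,\dots,0).
\end{equation}

The Ramanujan sum is
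\[
 c_D(F)=\sum_{\substack{a\bmod D\\ (a,D)=1}}e(aF/D)=\sum_{B\mid(D,F)}|B|\,\mu(D/B).
\]
The second expression shows that
\begin{equation}\label{eq:LambdaI}
 \Lambda_\rho(F)=\sum_{\substack{B\mid F\\ \deg B\leq\rho}}\beta_\rho(B),\qquad
 \beta_\rho(B)=|B|\sum_{\deg E\leq\rho-\deg B}\frac{\mu(BE)\mu(E)}{\varphi(BE)}\ll n^2.
\end{equation}
In particular, $|\Delta|\lesssim1$ on $\cM_n$. Since $c_D(F)$ is multiplicative in $D$, for monic $M$ we also have
\begin{equation}\label{eq:nu}
 \nu_M(F):=\frac{|M|}{\varphi(M)}1_{(F,M)=1}=\sum_{D\mid M}\frac{\mu(D)}{\varphi(D)}c_D(F).
\end{equation}

Two monic polynomials are \emph{equivalent modulo} $(h,M)$ if they are congruent modulo $M$ and agree in the $h$ coefficients which follow the leading one. The classes coprime to $M$ form a group of order $q^h\varphi(M)$ under multiplication \cite{Hay65}. Its characters, extended by zero, are the \emph{Hayes characters} modulo $(h,M)$. The first estimate below follows from the Riemann hypothesis for their $L$-functions, due to Weil and Rhin (see \cite[Sec.~2.2]{BL}). The second is proved in \cite[Sec.~3]{BL}.

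\begin{theorem}\label{thm:RH}
Let $\chi$ be a Hayes character modulo $(h,M)$. If $\chi$ is non-principal, then for all $m\geq 1$,
\[
 \Bigl|\sum_{F\in\cM_m}\Lambda(F)\chi(F)\Bigr|\leq(h+\deg M)q^{m/2}.
\]
For every $\chi$, every $m\geq0$ and every $\varepsilon>0$,
\[
 \sum_{F\in\cM_m}\mu(F)\chi(F)\ll_\varepsilon q^{m/2+\varepsilon(m+h+\deg M)}.
\]
\end{theorem}

\section{Structured case}\label{sec:str}

We start with a bound for the variance of $\Delta$ in short progressions. Expressing such variances through characters is a standard device; see for example \cite{KR}.

\begin{lemma}\label{lem:variance}
Let $M$ be monic with $\deg M+\rho\leq n$, and let $C$ run over the $q^{n-\rho}$ cosets of $MG_\rho$ contained in $\cM_n$. Then
\[
 \sum_C\Bigl|\sum_{F\in C}\Delta(F)\Bigr|^2\lesssim q^n.
\]
\end{lemma}
\begin{proof}
Put $h=n-\deg M-\rho$. The cosets $C$ are exactly the intersections of $\cM_n$ with the classes modulo $(h,M)$. The divisor $(F,M)$ is constant on each of them.

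Suppose that $\Delta=\mu$. Fix $D\mid M$ and consider the cosets on which $(F,M)=D$. A squarefree element of such a coset has the form $DE$ with $(E,M)=1$, so
\[
 \sum_{F\in C}\mu(F)=\mu(D)\sum_{E\in C/D}\mu(E)1_{(E,M)=1}.
\]
The sets $C/D$ are the intersections of $\cM_{n-\deg D}$ with distinct invertible classes modulo $(h,M/D)$. By Parseval's identity on the group of these classes, the cosets in question contribute at most
\[
 \max_{\chi}\Bigl|\sum_{E\in\cM_{n-\deg D}}\mu(E)\chi(E)1_{(E,M)=1}\Bigr|^2,
\]
where $\chi$ runs over the Hayes characters modulo $(h,M/D)$. The function $\chi(E)1_{(E,M)=1}$ is a Hayes character modulo $(h,M)$, so the maximum is $\lesssim q^n$ by Theorem~\ref{thm:RH}. There are $\lesssim1$ choices of $D$, which proves the lemma for $\mu$.

Now write $\Lambda-\Lambda_\rho=(\Lambda-\nu_M)+(\nu_M-\Lambda_\rho)$. It is enough to treat the two terms separately.

The total of $\Lambda(F)$ over $F\in\cM_n$ with $(F,M)\neq1$ is at most $\deg M\leq n$. So for the first term, the cosets which are not coprime to $M$ contribute at most $n^2$. The sum of $\nu_M\chi$ over $\cM_n$ is $q^n$ if $\chi$ is the principal character modulo $(h,M)$, and $0$ for the other characters. Hence $|\sum_{\cM_n}(\Lambda-\nu_M)\chi|\leq nq^{n/2}$ for every $\chi$, by Theorem~\ref{thm:RH}. By Parseval's identity the coprime cosets contribute at most $n^2q^n$.

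For the second term, let $\deg D\leq\rho$ and $(a,D)=1$. The space $G_\rho$ maps onto the residues modulo $D$, so the average of $e(aMx/D)$ over $x\in G_\rho$ is $1$ if $D\mid M$ and $0$ otherwise. By \eqref{eq:nu}, the average of $\nu_M-\Lambda_\rho$ over the coset containing $F$ is therefore
\[
 \sum_{D\mid M,\ \deg D>\rho}\frac{\mu(D)}{\varphi(D)}c_D(F).
\]
The functions $c_D$ with $D\mid M$ are orthogonal on $\cM_n$, and $c_D$ has mean square $\varphi(D)$. So the last display has mean square at most $\sum_{D\mid M,\,\deg D>\rho}1/\varphi(D)\lesssim q^{-\rho}$. The contribution of the second term is thus $\lesssim q^{n-\rho}q^{2\rho}q^{-\rho}=q^n$.
\end{proof}

\begin{proposition}\label{prop:str}
Let $f$ be a three-block function with middle factor $g(x)=\psi(\xi\cdot x)$, where $\xi\in G_w$. Then $|\EE_{F\in\cM_n}\Delta(F)f(F)|\lesssim q^{-n/20}$.
\end{proposition}
\begin{proof}
The $\rho$ linear equations $\xi\cdot(t^iQ)=0$, $0\leq i<\rho$, have a non-zero solution $Q\in G_{\rho+1}$, which we may take to be monic. Put $M=t^kQ$. For $x\in G_\rho$ we have $Qx\in G_{2\rho}\subseteq G_w$. So adding $Mx$ to $F$ preserves the low and high blocks and adds $Qx$ to $\pi(F)$. Since $\xi\cdot(Qx)=0$, the function $f$ is constant on the cosets of $MG_\rho$.

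We have $\deg M+\rho\leq k+2\rho\leq n$. Lemma~\ref{lem:variance} and the Cauchy--Schwarz inequality give $|\sum_{\cM_n}\Delta f|\lesssim q^{(n-\rho)/2}q^{n/2}=q^{n-\rho/2}$.
\end{proof}

\section{Uniform case}\label{sec:uni}

In this section $f$ is a three-block function whose middle factor satisfies $\norm{\widehat g}_\infty\leq\eta$. We keep the notation $g_y$ from Lemma~\ref{lem:deriv}, and put
\[
 \mathcal E=\bigl(q^{-n/30}+q^{n/15}\eta^2\bigr)^{1/4}.
\]

\subsection{Type I sums}

\begin{lemma}\label{lem:I}
If $0\leq m\leq n/3$, then $\EE_{B\in\cM_m}\abs{\EE_{A\in\cM_{n-m}}f(AB)}\ll\mathcal E$.
\end{lemma}
\begin{proof}
The proportion of $B\in\cM_m$ divisible by $t^\sigma$ is at most $q^{-\sigma}\ll\mathcal E$. Fix any other $B$.

As a function of $A$, the factor $v(AB)$ is invariant under $H_1=G_{l-m}$, and $u(AB)$ is invariant under $H_2=t^kG_w$. Both spaces lie in $G_{n-m}$, because $l\leq n-m$. Lemma~\ref{lem:box} gives
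\begin{equation}\label{eq:I}
 \abs{\EE_Af(AB)}^4\leq\EE_{A,r,s}g_y(x)\overline{g_y(x+z)},
\end{equation}
where $r\in G_{l-m}$, $s\in G_w$, and
\[
 x=\pi(AB),\qquad y=\pi(rB),\qquad z=\pi(t^ksB)=sB\bmod t^w.
\]
These three variables are independent, and we now find their distributions.

Let $t^j$ be the largest power of $t$ dividing $B$, so that $j<\sigma\leq k$. Since $A$ is uniform modulo $t^l$, the residue of $AB$ modulo $t^l$ is uniform among the multiples of $t^j$. Hence $x$ is uniform on $G_w$. Similarly, $z$ is uniform on a subspace $Z$ of codimension $j$. The kernel of $r\mapsto\pi(rB)$ consists of the $r$ with $\deg(rB)<k$, and so has dimension $\max(k-m,0)$. Thus $y$ is uniform on a subspace $Y$ of codimension $\max(m-k,0)\leq n/30+1$.

By Lemma~\ref{lem:deriv}, the right-hand side of \eqref{eq:I} is
\[
 \EE_{y\in Y}\norm{\Pi_Zg_y}_2^2\leq q^{n/30+1}\EE_{y\in G_w}\norm{\Pi_Zg_y}_2^2\ll q^{n/15}\eta^2.\qedhere
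\]
\end{proof}

\subsection{Type II sums}
Let $n/3\leq m\leq n/2$. The cuts $k$ and $l$ were chosen so that
\begin{equation}\label{eq:room}
 m-k\geq\sigma,\qquad l-m\geq n/30-1.
\end{equation}
We call $B\in\cM_m$ \emph{good} if the vectors $\pi(t^iB)$ with $w\leq i<n-m$ span $G_w$.

\begin{lemma}\label{lem:random}
Let $B\in\cM_m$ and $r\in G_{l-m}$ be independent and uniformly distributed.
\begin{enumerate}
\item The probability that $B$ is not good is $O(nq^{-n/30})$.
\item For each $y\in G_w$, the probability that $r\neq0$ and $\pi(rB)=y$ is at most $q^{-w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $B$ is not good, there is a non-zero $\zeta\in G_w$, of degree $d$ say, such that
\[
 \sum_{j=0}^{d}\zeta_jB_{k+j-i}=0\qquad(w\leq i<n-m).
\]
Fix $\zeta$. Whenever $0\leq k+d-i<m$, the equation with index $i$ determines the random coefficient $B_{k+d-i}$ from coefficients of smaller index. The number of such $i$ is
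\[
 N_d=\min(n-m-w,\ n-1-k-d,\ k+d+1-w,\ m),
\]
so all the equations hold with probability at most $q^{-N_d}$. There are fewer than $q^{d+1}$ polynomials $\zeta$ of degree $d$. Since $d+1\leq w$, we have
\[
 N_d-(d+1)\geq\min(n-m-2w,\ n-l-w,\ k-w,\ m-w)\geq n/30-O(1).
\]
Summing over $d$ proves the claim.

(2) If $r$ has degree $j\geq0$, then $\deg(rB)=m+j<l$. So $\pi(rB)$ has degree $m+j-k$ and the same leading coefficient as $r$. Thus $y$ determines $j$ and the leading coefficient of $r$, which leaves at most $q^j$ of the $q^{l-m}$ values of $r$.

Fix one of them, and note that $j<l-m\leq k$. The $m+j-k$ non-leading coefficients of $\pi(rB)$ are obtained from $B_{m-1},\dots,B_{k-j}$ by an invertible triangular affine map. They are therefore uniformly distributed, and the required probability is at most $q^{j-(l-m)}q^{-(m+j-k)}=q^{-w}$.
\end{proof}

\begin{lemma}\label{lem:II}
If $n/3\leq m\leq n/2$ and $\alpha,\beta$ are $1$-bounded, then
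\[
 \Sigma:=\Bigl|\EE_{A\in\cM_{n-m}}\EE_{B\in\cM_m}\alpha(A)\beta(B)f(AB)\Bigr|\lesssim\mathcal E.
\]
\end{lemma}
\begin{proof}
The function $\beta(B)v(AB)$ is unchanged by $A\mapsto A+r$ with $r\in G_{l-m}$. The function $\alpha(A)u(AB)$ is unchanged by $B\mapsto B'=B+t^ks$ with $s\in G_{m-k}$. Lemma~\ref{lem:box}, applied on $\cM_{n-m}\times\cM_m$, gives
\begin{equation}\label{eq:II}
 \Sigma^4\leq\EE_{B,r,s}\ \EE_A\,g_y(x)\overline{g_{y'}(x+z)},
\end{equation}
where
\[
 x=\pi(AB),\qquad y=\pi(rB),\qquad y'=\pi(rB'),\qquad z=sA\bmod t^w.
\]
Note that $y$ and $y'$ do not depend on $A$. By \eqref{eq:room} and Lemma~\ref{lem:random}(1), the triples $(B,r,s)$ for which $B$ is not good, or $r=0$, or $t^\sigma\mid s$, contribute $O(nq^{-n/30})$ to \eqref{eq:II}.

Fix any other triple. Write $A=A'+t^wA''+t^{n-m}$ with $A'\in G_w$ and $A''\in G_{n-m-w}$. Then $z$ depends only on $A'$, and it is uniform on a subspace $Z\subseteq G_w$ which depends only on $s$ and has codimension less than $\sigma$. Since $B$ is good, $x$ is uniform on $G_w$ for each fixed $A'$. The average over $A$ in \eqref{eq:II} is therefore $\langle g_y,\Pi_Zg_{y'}\rangle=\langle\Pi_Zg_y,\Pi_Zg_{y'}\rangle$. Its absolute value is at most
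\[
 \tfrac12\norm{\Pi_Zg_y}_2^2+\tfrac12\norm{\Pi_Zg_{y'}}_2^2.
\]
This bound is non-negative, so we may average it over all $B\in\cM_m$. For fixed $s$, the pairs $(B,r)$ and $(B',r)$ have the same distribution. By Lemma~\ref{lem:random}(2) and Lemma~\ref{lem:deriv}, for each $s$ with $t^\sigma\nmid s$ the resulting average is
\[
 \EE_{B,r}1_{r\neq0}\norm{\Pi_Zg_{\pi(rB)}}_2^2\leq\EE_{y\in G_w}\norm{\Pi_Zg_y}_2^2\leq q^\sigma\eta^2.
\]
Hence $\Sigma^4\ll nq^{-n/30}+q^{n/30}\eta^2$.
\end{proof}

\begin{proposition}\label{prop:uni}
We have $|\EE_{F\in\cM_n}\Delta(F)f(F)|\lesssim\mathcal E$.
\end{proposition}
\begin{proof}
Let the subscripts $\leq$ and $>$ denote restriction to degrees at most $n/3$ and greater than $n/3$. On $\cM_n$, Vaughan's identities read
\begin{align*}
 \Lambda&=\mu_{\leq}*\deg-\mu_{\leq}*\Lambda_{\leq}*1+\mu_{>}*\Lambda_{>}*1,\\
 \mu&=-\mu_{\leq}*\mu_{\leq}*1+\mu_{>}*\mu_{>}*1.
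\end{align*}
Regard the triple convolutions as $(\mu_\leq*\Lambda_\leq)*1$ and $\mu_>*(\Lambda_>*1)$, and likewise for $\mu$. Split according to the degrees of the two factors. Together with \eqref{eq:LambdaI}, this writes $\EE\Delta f$ as a sum of $O(n)$ terms
\[
 \EE_{A\in\cM_{n-m}}\EE_{B\in\cM_m}\alpha(A)\beta(B)f(AB),\qquad |\alpha|,|\beta|\lesssim1.
\]
In each term, either $m\leq n/3$ and $\alpha$ is constant, or $n/3\leq m\leq2n/3$. The first kind is covered by Lemma~\ref{lem:I}. For the second kind we may assume that $m\leq n/2$, by exchanging $A$ and $B$, and apply Lemma~\ref{lem:II}.
\end{proof}

\section{General case}\label{sec:gen}

To combine the two cases we replace the middle factor by a dual function. This is a common step in additive combinatorics; see for instance \cite{PP}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $x\in G_w$, let $J(x)$ be the average of $\Delta(F)u(F)v(F)$ over the $F\in\cM_n$ with $\pi(F)=x$. For every $g'\colon G_w\to\CC$ we then have
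\begin{equation}\label{eq:dual}
 \EE_{F\in\cM_n}\Delta(F)u(F)g'(\pi(F))v(F)=\EE_{x\in G_w}g'(x)J(x).
\end{equation}
Taking $g'$ to be a character and using Proposition~\ref{prop:str}, we find that $\norm{\widehat J}_\infty\lesssim q^{-n/20}$.

Put $K=\max(1,\norm{J}_\infty)\lesssim1$. The function $g'=\overline J/K$ is $1$-bounded, and its Fourier coefficients are $\lesssim q^{-n/20}$. By \eqref{eq:dual} and Proposition~\ref{prop:uni},
\[
 \norm{J}_2^2/K\lesssim\bigl(q^{-n/30}+q^{n/15-n/10}\bigr)^{1/4}\ll q^{-n/120}.
\]
A third application of \eqref{eq:dual}, with $g'=g$, gives $|\EE\Delta f|\leq\norm{J}_2\lesssim q^{-n/240}$. This proves the estimate for $\mu$, and the estimate for $\Lambda$ when $R=\rho$.

It remains to compare $\Lambda_\rho$ with $\Lambda_R$. For $1\leq j\leq\rho$, let $\Theta_j$ be the set of reduced fractions $a/D$ with $D$ monic and squarefree and $\deg a<\deg D=j$. The three blocks of $F$ are independent. Viewing $u$ as a function on $G_k$, we get
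\[
 \Bigl|\EE_{F\in\cM_n}f(F)e(\theta F)\Bigr|\leq|\widehat u(\theta_0,\dots,\theta_{k-1})|\,|\widehat g(\theta_k,\dots,\theta_{l-1})|.
\]
For $\theta,\theta'\in\Theta_j$, the denominator of $\theta-\theta'$ is squarefree and has degree at most $2j\leq w\leq k$. By \eqref{eq:digits}, the map $\theta\mapsto(\theta_0,\dots,\theta_{k-1})$ is injective on $\Theta_j$. If $\theta$ and $\theta'$ have the same digits in the positions $k,\dots,l-1$, then \eqref{eq:digits} shows that $t^k(\theta-\theta')$ is a polynomial, whence $\theta-\theta'\in t^{-1}\Fq$. So the map $\theta\mapsto(\theta_k,\dots,\theta_{l-1})$ is at most $q$-to-one.

The Cauchy--Schwarz inequality and Parseval's identity now give
\[
 \sum_{\theta\in\Theta_j}\Bigl|\EE_{F\in\cM_n}f(F)e(\theta F)\Bigr|\leq q^{1/2}.
\]
Since $1/\varphi(D)\ll jq^{-j}$ for $\deg D=j$, we conclude that
\[
 \EE(\Lambda_\rho-\Lambda_R)f\ll\sum_{j>R}jq^{-j}\ll(R+1)q^{-R}.\qedhere
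\]
\end{proof}

\section{Main term}\label{sec:main}

From now on, implied constants may depend on $f$. Theorem~\ref{thm:B} reduces our remaining statements to estimates for the Fourier coefficients
\[
 \widehat f_n(\xi)=\EE_{F\in\cM_n}f(F)\psi(\xi_0F_0+\dots+\xi_{n-1}F_{n-1}),\qquad\xi\in\Fq^n.
\]

\begin{lemma}\label{lem:criterion}
Fix a monic polynomial $W$ and a number $0<\gamma\leq1/10$. Suppose that for all large $n$ the restriction of $f$ to $\cM_n$ is a sum of $O(1)$ three-block functions. Suppose also that $\widehat f_n(\theta_0,\dots,\theta_{n-1})\ll q^{-2\gamma n}$ for all reduced fractions $\theta=a/D$ with $D$ squarefree, $\deg D\leq\gamma n$ and $D\nmid W$. Then for large $n$,
\[
 \EE_{P\in\cP_n}f(P)=\EE_{\substack{F\in\cM_n\\ (F,W)=1}}f(F)+O\bigl(q^{-n/250}+nq^{-\gamma n}\bigr).
\]
\end{lemma}
\begin{proof}
Put $R=\lfloor\gamma n\rfloor$. By \eqref{eq:weights} and Theorem~\ref{thm:B}, the left-hand side equals $\EE\Lambda_Rf$ up to the stated error. Each of the $O(q^R)$ moduli $D\nmid W$ in the definition of $\Lambda_R$ contributes $O(q^{-2\gamma n})$. Once $R\geq\deg W$, the moduli $D\mid W$ contribute $\EE\nu_Wf$ by \eqref{eq:nu}, and this is the main term.
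\end{proof}

\subsection{Automatic functions}
Let $f$ be computed by an automaton $(S,s_0,\delta,\tau)$. After rescaling, we may assume that $\tau$ is $1$-bounded. Put $N=4|S|^2$ and $T=N!$. A \emph{defect} of a word $\xi\in\Fq^n$ is an index $0\leq i<n-T$ with $\xi_i\neq\xi_{i+T}$.

We show that a single defect far from both ends makes a Fourier coefficient exponentially small. The proof uses a Markov chain on quadruples of states, of the kind used to study Gowers norms in \cite{Kon,BKM}.

\begin{proposition}\label{prop:spectrum}
There is $c>0$ such that $\widehat f_n(\xi)\ll q^{-c\min(i,n-i)}$ whenever $i$ is a defect of $\xi\in\Fq^n$.
\end{proposition}
\begin{proof}
For $\lambda\in\Fq$ put $\sM(\lambda)=\EE_{a\in\Fq}\psi(\lambda a)\sT_a$, and for a word $\xi$ of length $m$ put $\sM(\xi)=\sM(\xi_0)\cdots\sM(\xi_{m-1})$. Then
\begin{equation}\label{eq:matrix}
 \widehat f_n(\xi)=\sum_{s\in S}\sM(\xi)_{s_0,s}\,\tau(\delta(s,1)).
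\end{equation}
Let $\norm{\cdot}$ denote the largest absolute row sum of a matrix. This norm is submultiplicative, and $|\widehat f_n(\xi)|\leq\norm{\sM(\xi)}\leq1$. Call a word $\xi$ \emph{heavy} if $\norm{\sM(\xi)}>1/2$. Every factor of a heavy word is heavy.

\smallskip\noindent\emph{Step 1: heavy words are periodic in the middle.}
The entry $\sM(\xi)_{s,s'}$ is the Fourier coefficient at $\xi$ of the indicator function of $\{x\in\Fq^m:\delta(s,x)=s'\}$. For fixed $s$ these sets partition $\Fq^m$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
 \sum_{\xi\in\Fq^m}\norm{\sM(\xi)}^2\leq|S|\sum_{s,s'}\sum_{\xi\in\Fq^m}|\sM(\xi)_{s,s'}|^2=|S|^2.
\]
Hence there are at most $N$ heavy words of each length.

We now argue as in the Morse--Hedlund theorem. Let $\xi$ be a heavy word of length $L=T+2N$. Among its $N+1$ factors of length $T+N$, two are equal. Say they start at $j$ and $j+d$, where $0\leq j<j+d\leq N$. Then $\xi_i=\xi_{i+d}$ for $j\leq i<j+T+N$, and in particular for $N\leq i<N+T$. Since $d\mid T$, it follows that $\xi_N=\xi_{N+T}$.

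\smallskip\noindent\emph{Step 2: many defects force decay.}
Let $\xi\in\Fq^n$ have $d(\xi)$ defects. By Step 1, if $i$ is a defect and $N\leq i\leq n-T-N$, then the factor of length $L$ starting at $i-N$ is not heavy. We can select at least $(d(\xi)-2N)/L$ disjoint factors of this kind, so $\widehat f_n(\xi)\ll2^{-d(\xi)/L}$. In particular $d(\xi)|\widehat f_n(\xi)|^2\ll1$, and therefore
\begin{equation}\label{eq:total}
 \sum_{\xi\in\Fq^n}d(\xi)|\widehat f_n(\xi)|^4\ll\sum_{\xi\in\Fq^n}|\widehat f_n(\xi)|^2\leq1,
\end{equation}
uniformly in $n$.

\smallskip\noindent\emph{Step 3: one defect is enough.}
For $i,j\geq0$ and $n=i+j+T+1$, put
\[
 V(i,j)=\sum_{\xi\in\Fq^n,\ \xi_i\neq\xi_{i+T}}|\widehat f_n(\xi)|^4.
\]
By \eqref{eq:total}, the sums $\sum_{i+j=m}V(i,j)$ are bounded uniformly in $m$. By orthogonality of characters, the matrix
\begin{align*}
 \sU&=\sum_{\lambda\in\Fq}\sM(\lambda)\otimes\overline{\sM(\lambda)}\otimes\sM(\lambda)\otimes\overline{\sM(\lambda)}\\
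 &=q^{-3}\sum_{a_1+a_3=a_2+a_4}\sT_{a_1}\otimes\sT_{a_2}\otimes\sT_{a_3}\otimes\sT_{a_4}
\end{align*}
is stochastic. Expand $|\widehat f_n(\xi)|^4$ using \eqref{eq:matrix}, and sum freely over the first $i$ and the last $j$ letters of $\xi$. This gives $V(i,j)=\mathbf a\,\sU^i\,\mathsf X\,\sU^j\,\mathbf b$, where the row vector $\mathbf a$, the matrix $\mathsf X$ and the column vector $\mathbf b$ do not depend on $i$ or $j$. By \eqref{eq:markov},
\[
 V(i,j)=V_\infty(i\bmod b,\ j\bmod b)+O\bigl(\kappa^{\min(i,j)}\bigr)
\]
for some function $V_\infty$. It is non-negative, because each of its values is a limit of values of $V$.

If $V_\infty(i_0,j_0)>0$, then $\sum_{i+j=m}V(i,j)\gg m$ for all large $m\equiv i_0+j_0\pmod b$, which is impossible. So $V_\infty$ vanishes identically. If $i$ is a defect of $\xi$, we obtain
\[
 |\widehat f_n(\xi)|^4\leq V(i,n-T-1-i)\ll\kappa^{\min(i,n-i)}.\qedhere
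\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Example~\ref{ex:block}, $f$ is a sum of $|S|^2$ three-block functions on $\cM_n$. The statement about $\mu$ follows from Theorem~\ref{thm:B}.

Let $W=t(t^T-1)$. Consider a reduced fraction $\theta=a/D$ with $D$ squarefree, $\deg D\leq n/10$ and $D\nmid W$. Put $i_0=\lfloor n/2\rfloor$. Then $t^{i_0}(t^T-1)\theta$ is not a polynomial, and its digit in position $j$ is $\theta_{i_0+j+T}-\theta_{i_0+j}$. By \eqref{eq:digits}, for large $n$ the word $\theta_0\cdots\theta_{n-1}$ has a defect $i$ with $i_0\leq i<i_0+n/10$.

By Proposition~\ref{prop:spectrum}, we have $\widehat f_n(\theta_0,\dots,\theta_{n-1})\ll q^{-2\gamma n}$ for some $\gamma\in(0,1/10]$ which depends only on $f$. Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Let $f$ be the indicator function of the polynomials whose coefficient word lies in $\mathcal L$, and let $W$ be given by Theorem~\ref{thm:A}. The function $f(F)1_{(F,W)=1}$ is automatic, since an automaton can keep track of $t^i$ and $F_0+\dots+F_{i-1}t^{i-1}$ modulo $W$. Let $\sT_a$ be the transition matrices of an automaton computing it. Its average over $\cM_n$ is a fixed rational linear combination of the entries of $(\EE_a\sT_a)^n$. By \eqref{eq:markov}, this average differs from a periodic rational sequence by an exponentially small amount. Multiplying by $|W|/\varphi(W)$ gives the main term of Theorem~\ref{thm:A}. Finally, $n\,\#\cP_n=q^n+O(q^{n/2})$.
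\end{proof}

\subsection{Block-additive functions}
In the last two proofs all Fourier coefficients are small, including the mean. We can therefore apply Lemma~\ref{lem:criterion} with $W=1$ and absorb the main term into the error.

\begin{proof}[Proof of Corollary \ref{cor:additive}]
Summing over the values of the $d-1$ coefficients before each of the two cuts writes $f$ as a sum of $q^{2(d-1)}$ three-block functions on $\cM_n$.

We have $f(0)=1$ and $f(tF)=f(F)$. If $f$ is an additive character of $\Fq[t]$, it follows that $f(F)=\prod_if(F_i)=\psi(\lambda F(1))$ for some $\lambda\in\Fq$. Otherwise there is $m$ such that the restriction of $f$ to $G_m$ is not a character. Since $|f|=1$ and $f(0)=1$, all Fourier coefficients of this restriction have absolute value at most some $\kappa<1$.

Choose $\lfloor n/(m+2d)\rfloor$ disjoint intervals of length $m+2d$ in $\{0,\dots,n-1\}$, and call the central $m$ positions of each interval its core. In the average defining $\widehat f_n(\xi)$, condition on all coefficients outside the cores. A window of $d$ consecutive positions which meets a core lies inside the corresponding interval. So the conditional average is a unimodular constant times a product of $1$-bounded factors, one for each interval.

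If the $2d$ outer coefficients of an interval vanish, its factor is a Fourier coefficient of $f|_{G_m}$. These events are independent and have probability $q^{-2d}$. Hence, uniformly in $\xi$,
\[
 |\widehat f_n(\xi)|\leq\bigl(1-(1-\kappa)q^{-2d}\bigr)^{\lfloor n/(m+2d)\rfloor},
\]
and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RS}]
Let $a\in\Fq\setminus\{0\}$ and $f=\psi(a\operatorname{RS})$. Summing over the values of $F_{k-1}$ and $F_{l-1}$ in \eqref{eq:RS} writes $f$ as a sum of $q^2$ three-block functions.

In $\widehat f_n(\xi)$, average first over the coefficients of odd index. The result is zero unless $a(F_{j-1}+F_{j+1})+\xi_j=0$ for every odd $j\leq n-2$. These are $\lfloor(n-1)/2\rfloor$ independent affine conditions on the coefficients of even index, so $|\widehat f_n(\xi)|\leq q^{-\lfloor(n-1)/2\rfloor}$. Lemma~\ref{lem:criterion} with $\gamma=1/10$ gives $\EE_{P\in\cP_n}f(P)\ll q^{-n/250}$. The corollary follows by orthogonality of the characters of $\Fq$.
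\end{proof}

\end{document}
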